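# A short proof that graphs with no long cycle vertex-minor are polynomially χ-bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kwon, Oum and Sivaraman proved that graphs with no $C_n$ vertex-minor are polynomially χ-bounded, and that closure under 1-joins preserves polynomial χ-boundedness. We give short proofs of both theorems from first principles, with smaller exponents. The first proof needs no 1-joins, prime graphs or rank-width. The second is a computation of distances. Both use the fact that substitution preserves polynomial χ-boundedness, which we also prove in half a page.

## 1. Introduction

Graphs are finite and simple. *Local complementation* at a vertex $v$ complements the subgraph induced on $N(v)$; the result is written $G*v$. A *vertex-minor* of $G$ is a graph obtained by local complementations and vertex deletions.

The *1-join* of disjoint graphs $G_1,G_2$ at vertices $v_1\in V(G_1)$ and $v_2\in V(G_2)$ is obtained from their union by adding all edges between $N(v_1)$ and $N(v_2)$ and deleting $v_1,v_2$. Write $\mathcal G^{\&}$ for the closure of a class $\mathcal G$ under disjoint unions and 1-joins.

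Call a graph **$d$-good** if $\chi(H)\le\omega(H)^d$ for each of its induced subgraphs $H$. Since $\omega=1$ implies $\chi=1$, a class is polynomially χ-bounded exactly when there is a $d$ for which all its members are $d$-good.

We prove the two main theorems of Kim, Kwon, Oum and Sivaraman [9], in the following explicit forms.

**Theorem 1.** *Let $n\ge3$ and $d=\lceil n^2\log_2(2n)\rceil$. Every graph $G$ with no $C_n$ vertex-minor satisfies $\chi(G)\le n^2\,\omega(G)^{2d+4}$.*

**Theorem 2.** *Let $d\ge2$ be an integer and $\mathcal G$ a class of $d$-good graphs. Every induced subgraph $H$ of a graph in $\mathcal G^{\&}$ satisfies $\chi(H)\le2\,\omega(H)^{d+2}$.*

### Previous proofs

In [9], the 1-join theorem is proved by extending a two-coordinate colouring along a composition tree. The proof relies on the theorem of Chudnovsky, Penev, Scott and Trotignon [4] that the substitution closure of the $d$-good graphs is $(3d+11)$-good. Bourneuf and Thomassé [3] simplified that argument and lowered the exponent to $2d+3$. With this improvement, the bound in [9] for 1-joins has degree $3d+3$. Bonamy and Pilipczuk [2] extended the 1-join theorem to cuts of bounded rank, again using [4]. A non-polynomial version is due to Dvořák and Král' [6].

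The cycle theorem is deduced in [9] from three results:

- the 1-join theorem;
- a bound for graphs with no long path vertex-minor;
- the theorem of Kwon and Oum [10] that a graph which is prime with respect to 1-joins and has an induced path of length $\lceil6.75n^7\rceil$ has a $C_n$ vertex-minor.

The resulting degree is at least of order $n^7$.

A second route combines the grid theorem for vertex-minors [7] with [2] or [3]. It is much longer, but it allows any circle graph in place of $C_n$. For an arbitrary excluded vertex-minor, Davies [5] proved χ-boundedness.

### What is new

The proofs below use no outside results. They rest on three simplifications.

1. **Substitution.** A single count of colours gives the exponent $d+2$ (Lemma 3).
2. **1-joins.** Every distance level of a graph in $\mathcal G^{\&}$ is built from $d$-good graphs by substitution. This replaces the composition trees and the colouring-extension lemma of [9].
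3. **Cycles.** A few extra vertices turn a large threshold graph into a long cycle (Lemmas 4 and 5), and a partition refinement supplies these vertices. This removes both the Kwon–Oum theorem and the 1-join theorem from the proof of Theorem 1. It also lowers the degree to $O(n^2\log n)$.

Several ideas are borrowed. Grouping substituted graphs by clique number goes back to [4]. The level argument generalises the fact that levels of distance-hereditary graphs are cographs [1]. Versions of Lemma 4 and of the passage from threshold graphs to paths are in [10]. Lemma 6 is a form of Gyárfás's path argument [8]. In Section 5, Steps 1 and 3 adapt the delayed decomposition of [3], and Step 2 adapts the way threshold graphs are found in [9].

**Terminology.** A vertex $v\notin S$ is *complete* to $S$ if it is adjacent to all of $S$, *anticomplete* to $S$ if it is adjacent to none of $S$, and *mixed* on $S$ otherwise. We write $N[v]=N(v)\cup\{v\}$. The length of a path is its number of edges.

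## 2. Substitution

To *substitute* graphs $G_v$ $(v\in V(H))$ into $H$, take their disjoint union and add all edges between $G_u$ and $G_v$ whenever $uv\in E(H)$.

**Lemma 3.** *Let $d\ge2$ be an integer. If $G$ is obtained by substituting $(d+2)$-good graphs $G_v$ into a $d$-good graph $H$, then $G$ is $(d+2)$-good.*

*Proof.* Put $b=d+2$ and $\omega=\omega(G)$. Induced subgraphs of $G$ have the same form, so it suffices to colour $G$ with $\omega^b$ colours. We may assume every $G_v$ is nonempty. Put $\omega_v=\omega(G_v)$ and partition $V(H)$ into the sets
$$V_q=\Big\{v:\ \frac{\omega}{q+1}<\omega_v\le\frac{\omega}{q}\Big\},\qquad q=1,2,\dots$$
The numbers $\omega_v$ sum to at most $\omega$ over any clique of $H$, so $\omega(H[V_q])\le q$. Hence the part of $G$ lying over $V_q$ can be coloured with at most $q^d(\omega/q)^b=\omega^b/q^2$ colours.

Do this for every $q\ge2$, using disjoint palettes. For $Q\ge2$, the palettes with $q\ge Q$ have total size at most
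$$\sum_{q\ge Q}\frac{\omega^b}{q^2}\le\sum_{q\ge Q}\frac{\omega^b}{q^2-\frac14}=\frac{\omega^b}{Q-\frac12}\le\frac{4}{Q+4}\,\omega^b.\tag{1}$$
In particular, all the palettes fit among our $\omega^b$ colours.

The set $V_1$ is stable, so we may colour the graphs $G_v$ with $v\in V_1$ independently of one another. If $v$ is isolated in $H$, all $\omega^b$ colours are available. Otherwise, let $Q\ge2$ be least such that $v$ has a neighbour $u\in V_Q$. Then $\omega_v\le\omega-\omega_u<\omega Q/(Q+1)$. Since $b\ge4$,
$$\chi(G_v)\le\frac{\omega^b}{(1+1/Q)^b}\le\frac{\omega^b}{1+4/Q}=\frac{Q}{Q+4}\,\omega^b.$$
By (1), at least this many colours are absent from the neighbours of $G_v$. ∎

## 3. Proof of Theorem 2

Let $\mathcal S$ be the smallest class that contains the graphs with at most one vertex and contains every graph obtained by substituting members of $\mathcal S$ into a $d$-good graph. By Lemma 3, all members of $\mathcal S$ are $(d+2)$-good. Clearly $\mathcal S$ contains all $d$-good graphs and is closed under disjoint unions. It is also closed under substituting one member for a single vertex of another, by induction on the construction of the latter.

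For $r\in V(H)$, the *level* $L_i(H,r)$ is the subgraph induced by the vertices at distance exactly $i$ from $r$. We prove that each $G\in\mathcal G^{\&}$ has the following property:

> (L) Every level of every induced subgraph $H$ of $G$ belongs to $\mathcal S$.

This implies the theorem. In each component of $H$, choose a root and use one palette of size $\omega(H)^{d+2}$ on the even levels and another on the odd levels.

Property (L) holds for members of $\mathcal G$ and is preserved by disjoint unions. So let $G$ be the 1-join at $v_1,v_2$ of graphs $G_1,G_2$ satisfying (L). Let $H$ be an induced subgraph of $G$, and let $r\in V(H)$, say with $r\in V(G_1)$. Let $H_j$ be the subgraph of $G_j$ induced by $v_j$ and the vertices of $H$ in $G_j$.

If $H$ has no path from $r$ to $H_2-v_2$, then its levels from $r$ are levels of $H_1-v_1$, and we are done. Otherwise $v_2$ has a neighbour in $H_2$, the distance $t=\operatorname{dist}_{H_1}(r,v_1)$ is finite, and
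$$\begin{aligned}
\operatorname{dist}_H(r,x)&=\operatorname{dist}_{H_1}(r,x)&&\text{for }x\in V(H_1-v_1),\\
\operatorname{dist}_H(r,y)&=t-1+\operatorname{dist}_{H_2}(v_2,y)&&\text{for }y\in V(H_2-v_2).
\end{aligned}$$
The first equality holds because a neighbour of $v_2$ can replace $v_1$ in a path, and $v_1$ can replace any excursion into $H_2-v_2$. The second holds because $N_{H_1}(v_1)$ is at distance $t-1$ from $r$, and the edges between the two sides are exactly all pairs between $N_{H_1}(v_1)$ and $N_{H_2}(v_2)$.

Consequently $L_i(H,r)$ is:

- $L_i(H_1,r)$, if $i<t$;
- $L_t(H_1,r)$ with $L_1(H_2,v_2)$ substituted for $v_1$, if $i=t$;
- the disjoint union of $L_i(H_1,r)$ and $L_{i-t+1}(H_2,v_2)$, if $i>t$.

In each case it belongs to $\mathcal S$. ∎

## 4. Fans

A **fan of length $\ell\ge1$** is an induced path $p_0\dots p_\ell$ together with a further vertex, the *hub*, adjacent to $p_0$ and $p_\ell$. The hub may have other neighbours on the path.

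**Lemma 4.** *For $n\ge 3$, a graph with a fan of length at least $n^2$ has a $C_n$ vertex-minor.*

*Proof.* Suppose not. To *suppress* a vertex is to complement locally at it and then delete it. Suppression shortens an induced cycle of length at least four by one, so no vertex-minor has an induced cycle of length at least $n$. Hence, in any fan of any vertex-minor, each *gap* (the distance along the path between consecutive neighbours of the hub) is at most $n-3$.

Take such a fan, of length $\ell\ge2n$ and with hub $z$. Let $p_0,p_i,p_j$ be the first three neighbours of $z$. Then $j\le 2n-6$, so $j+1<\ell$. Suppress $p_{i+1},\dots,p_j$ in this order. Within the fan, all but the last of these steps merely shorten the path. The last also removes the edge $zp_i$ and toggles $zp_{j+1}$. We obtain a fan with a larger first gap, whose length has dropped by less than $n$.

Starting from length at least $n^2$, we can do this $n-3$ times. The first gap is then at least $n-2$, a contradiction. ∎

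**Lemma 5.** *Let $r,z,u_1,\dots,u_h,x,y$ be distinct vertices of $G$, where $h\ge1$, and put $U_i=\{u_{i+1},\dots,u_h,x,y\}$. Suppose that*

- *$r$ is adjacent to all the other listed vertices;*
- *for $1\le i\le h$, the vertex $u_i$ is complete to $U_i$ if $i$ is odd, and anticomplete to $U_i$ if $i$ is even;*
- *$z$ is nonadjacent to $u_1$ and mixed on $\{x,y\}$.*

*Then $G*u_1*\dots*u_h$ has a fan of length $h+1$.*

*Proof.* Put $u_0=r$. We claim that after the first $i$ local complementations:

- $u_0\dots u_i$ is an induced path;
- $u_i$ is complete to $U_i$, and $u_0,\dots,u_{i-1}$ are anticomplete to $U_i$;
- the graph on $U_i$ has been complemented exactly $i$ times.

This holds for $i=0$. If it holds for some $i<h$, then by parity $u_{i+1}$ is now complete to $U_{i+1}$. Its only neighbour among $u_0,\dots,u_i$ is $u_i$. So the next step removes the edges from $u_i$ to $U_{i+1}$ and complements the graph on $U_{i+1}$. This proves the claim.

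The edge $zr$ survives, because $u_1$ is not adjacent to $z$ and no later $u_i$ is adjacent to $r$ when its turn comes. Each $u_i$ is adjacent to both $x$ and $y$ at its turn, so each step toggles both or neither of $zx,zy$. Thus $z$ ends up adjacent to one of $x,y$, say $x$. It is then the hub of a fan with path $ru_1\dots u_hx$. ∎

**Lemma 6.** *Let $m\ge2$ and $c\ge1$ be integers, and let $G$ have no fan of length at least $m$. If $F$ is a spanning subgraph of $G$ with $\chi(F[N_G(v)])\le c$ for all $v$, then $\chi(F)\le mc$.*

*Proof.* We may assume $G$ is connected. Fix a root $v_0$ and a linear order on $V(G)$. Let $P(u)$ be the lexicographically first induced path of $G$ from $v_0$ to $u$, and let $\ell(u)$ be its length. For each $v$, fix a $c$-colouring $\varphi_v$ of $F[N_G(v)]$. Give $v_0$ the colour $(0,1)$. Give each other vertex $u$ the colour
$$\big(\ell(u)\bmod m,\ \varphi_v(u)\big),\qquad\text{where $v$ is the penultimate vertex of }P(u).$$

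Let $uw\in E(F)$. If one of $P(u),P(w)$ is an initial segment of the other, their lengths differ by one, so $u$ and $w$ get different colours. Otherwise the two paths diverge after a common segment $v_0\dots v_i$. Say $P(u)$ is lexicographically earlier.

Then $w$ has a neighbour among $v_0,\dots,v_i$. If it had none, following $P(u)$ to the first neighbour of $w$ and then stepping to $w$ would give an induced path earlier than $P(w)$. Since both paths are induced, it follows that $P(w)=v_0\dots v_iw$ and that $w$ is not on $P(u)$.

So $w$ is the hub of a fan on the segment of $P(u)$ from $v_i$ to $u$. This fan has length $\ell(u)-\ell(w)+1$, whence $0\le\ell(u)-\ell(w)<m$. If the first coordinates of the two colours agree, then $\ell(u)=\ell(w)$. Both paths then have penultimate vertex $v_i$, so the second coordinates differ. ∎

## 5. Proof of Theorem 1

Let $G$ be a nonempty graph with no $C_n$ vertex-minor, and put $m=n^2$ and $k=\lfloor m/2\rfloor$. By Lemma 4, no vertex-minor of $G$ has a fan of length at least $m$. By Lemma 6 with $F=G$, it suffices to show that
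$$\chi(G[X])\le\omega(G)^{2d+4}$$
for every nonempty neighbourhood $X=N(r)$. Fix $r$. Adjacency below refers to $G$ unless another graph is named.

### Step 1: refining partitions

Let $\mathcal P_0=\{X\}$. Obtain $\mathcal P_{t+1}$ by dividing each part $Z\in\mathcal P_t$ into *children* as follows.

- **(a)** If some vertex of $X\setminus Z$ is mixed on $Z$, group the vertices of $Z$ by their neighbourhoods in $X\setminus Z$.
- **(b)** Otherwise choose $w\in Z$, and take the nonempty sets among $\{w\}$, $Z\cap N(w)$ and $Z\setminus N[w]$.

Every part with at least two vertices is properly divided, so eventually all parts are singletons. Each child $Y$ of a part $Z$ has two properties.

- **(P1)** No vertex of $X\setminus Z$ is mixed on $Y$.
- **(P2)** If $z\in X\setminus Y$ is mixed on $Y$, then some $s\in X\setminus(Y\cup\{z\})$ is either complete to $Y$ and nonadjacent to $z$, or anticomplete to $Y$ and adjacent to $z$.

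Property (P1) is immediate. For (P2), note that by (P1) the vertex $z$ lies in another child of $Z$. In case (a), take $s\in X\setminus Z$ distinguishing the two children. In case (b), we have $Y\ne\{w\}$ and $z\ne w$ because $z$ is mixed on $Y$, so we can take $s=w$.

Let $F_Z$ be the graph on $Z$ whose edges are the edges of $G$ joining different children of $Z$.

### Step 2: every $F_Z$ is $d$-good

In case (b), $F_Z$ is bipartite, with $Z\cap N(w)$ as one side. So assume case (a). Then $Z\ne X$, so $Z$ is itself a child and satisfies (P2).

Write $\mu(S)=\chi(F_Z[S])$. Suppose that some $S_0\subseteq Z$ has $\mu(S_0)>\omega^d$, where $\omega=\omega(F_Z[S_0])$. Then $\omega\ge2$. Since $d\ge k\log_2(4m)$, we get
$$\mu(S_0)>(2m\omega)^k.$$

For all $S\subseteq S_0$ and all integers $c\ge1$, the following hold.

- **(i)** If $\mu(S)>mc$, then $\mu(S\cap N(a))>c$ for some $a\in S$.
- **(ii)** If $\mu(S)>2\omega c$, then $\mu(S\setminus N[b])>c$ for some $b\in S$.

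Statement (i) is Lemma 6 applied to $G[S]$ and $F_Z[S]$. For (ii), take a maximal clique $K$ of $F_Z[S]$. Every vertex of $S$ either shares a child with some $b\in K$ or lies in $S\setminus N[b]$ for some $b\in K$. Children are stable in $F_Z$. So if (ii) failed, we would have $\mu(S)\le|K|(1+c)\le2\omega c$, a contradiction.

Starting from $S_0$, apply (i) and (ii) alternately, $k$ times each, always passing to the subset obtained. The final set has $\mu>1$, so it contains an edge $xy$ of $F_Z$. We have found distinct vertices
$$a_1,b_1,\dots,a_k,b_k,x,y\in Z$$
such that each $a_i$ is complete, and each $b_i$ anticomplete, to the vertices listed after it.

Since $x$ and $y$ lie in different children, some $z\in X\setminus Z$ is mixed on $\{x,y\}$. Let $s$ be given by (P2) for $Z$ and $z$.

- If $s$ is complete to $Z$, apply Lemma 5 to $G$ with $(u_1,\dots,u_h)=(s,b_1,a_2,b_2,\dots,a_k,b_k)$.
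- If $s$ is anticomplete to $Z$, apply Lemma 5 to $G*r$, in which the graph on $X$ is complemented, with $(u_1,\dots,u_h)=(s,a_1,b_1,\dots,a_k,b_k)$.

In both cases a vertex-minor of $G$ has a fan of length at least $2k+1\ge m$, a contradiction.

### Step 3: two graphs built by substitution

The *time* of an edge of $G[X]$ is the largest $t$ for which its ends lie in the same part of $\mathcal P_t$. Let $H_0$ and $H_1$ be the graphs on $X$ formed by the edges of even and odd time, respectively.

We claim that $H_i[Z]$ is $(d+2)$-good whenever $Z\in\mathcal P_t$ and $t\equiv i\pmod2$. We use induction on $|Z|$, the case $|Z|=1$ being trivial. Consider distinct grandchildren $Y,Y'\in\mathcal P_{t+2}$ of $Z$.

- If they lie in the same child of $Z$, all edges between them have time $t+1$. These edges belong to neither $H_i$ nor $F_Z$.
- If they lie in different children, all edges between them have time $t$ and belong to both $H_i$ and $F_Z$. By (P1), no vertex of either set is mixed on the other. So either all or none of the pairs between $Y$ and $Y'$ are edges.

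Thus $H_i[Z]$ is obtained by substituting the graphs $H_i[Y]$ into $F_Z[T]$, where $T$ consists of one vertex from each grandchild $Y$. The claim follows from the induction hypothesis, Step 2 and Lemma 3.

In particular, $H_0=H_0[X]$ is $(d+2)$-good. So is $H_1$, which is the disjoint union of the graphs $H_1[Z]$ with $Z\in\mathcal P_1$. Both are subgraphs of $G$, and together they contain every edge of $G[X]$. Therefore
$$\chi(G[X])\le\chi(H_0)\,\chi(H_1)\le\omega(G)^{2d+4}.$$
This proves Theorem 1. ∎
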